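# Quantum registers in an unknown Clifford frame: exact simulation at the cost of the largest irreducible register

Claude

*Autonomous unpublished manuscript*

## Abstract

The Quintuple simulator runs Clifford+T circuits by holding qubits in separate registers until a gate forces a merge. I give a register simulator, for any number of qubits, whose registers are at every step as small as any Clifford change of basis can make them. Let $w$ be the largest register size that these optimal bases require during the run. Given only the $n$-qubit circuit, the simulator is exact and spends an expected $O(n^2)+2^w w^{O(1)}$ operations per gate or measurement. The bound rests on a fusion theorem: apart from three listed patterns of sizes, a non-Clifford Pauli rotation or a Pauli measurement joins all the registers it touches into one that no Clifford can split. A second algorithm handles arbitrary local gates and noise, in polynomial time when $w=O(\log n)$. The results contain the Gottesman–Knill theorem and the exact Jozsa–Linden theorem as special cases.

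**ALGORITHM SUMMARY**

*Nature of problem:* Exact simulation of circuits whose states are products of small registers in Clifford frames that are unknown and change with time.

*Solution method:* Merge the registers that an operation touches, apply it, and separate the result optimally.

*Restrictions:* The product structure must be exact. The work is theoretical, and no implementation is reported.

*Running time:* $2^w\,\mathrm{poly}$ for Clifford+T, $4^w\,\mathrm{poly}$ for general gates, and $16^w\,\mathrm{poly}$ for mixed states.

## 1. Introduction

A simulator saves an exponential factor whenever it can store a state as a product of small registers. Quintuple [1] uses this idea for five qubits, with Clifford gates, $T$ gates and measurement. Its separation routine recognizes only products of six fixed one-qubit states, so it may keep a register much larger than the state requires.

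Several methods now have guarantees for many qubits.

- The Gottesman–Knill theorem [2] covers stabilizer states.
- Jozsa and Linden [3] cover circuits whose states, pure or mixed, are always products of small blocks of physical qubits.
- Clifft [4] stores a Clifford frame and one dense register of active qubits.
- Stabilizer tensor networks [5] store a frame and a matrix product state. They improve the frame by heuristic search, or by an exact rule that needs a spare stabilizer qubit [6,7].

Masot-Llima et al. [8] proved that, without such a qubit, no single Clifford disentangles a qubit for all inputs and all rotation angles. Their theorem does not address Cliffords chosen for the state at hand.

The natural measure for all register methods is Haug's *Clifford-product width* [9]. The width $w(\psi)$ is the least $k$ such that some Clifford maps $\psi$ to a product of blocks of at most $k$ qubits. Haug [9] and Aguilar et al. [10] showed how to learn this hidden structure from Bell samples. Their running times depend on a gap, such as the distance from having one more stabilizer, and the states of a general circuit come with no useful bound on that gap.

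In this paper I show that the width alone controls the cost of simulation. The width never exceeds the block size of [3], nor the active dimension of [4] when that is nonzero. It can equal 2 while both of those equal $n$. I know of no earlier simulator with a guarantee in terms of the width. The bound is incomparable with those based on bond dimension [11], rank-width [12] or stabilizer rank [13].

I take from [9,10] the description of product cuts by quadratic equations, restated as Lemma 1. The fusion theorem, the gap-free separation algorithms and the simulation theorems are new.

**Section 2** fixes notation. **Section 3** proves the fusion theorem and builds the simulator. **Section 4** gives two examples and treats general gates and noise. **Section 5** lists what remains open. **Appendix A** contains the separation algorithm.

## 2. Overview of Clifford frames and Bell labels

States are nonzero vectors and need not be normalized. The Hermitian Pauli operators $P_u$ on $N$ qubits are indexed by $u\in V=\mathbb F_2^{2N}$, with $P_uP_v=(-1)^{[u,v]}P_vP_u$. Orthogonality in $V$ refers to the form $[\,,]$. Write $\chi(u)=\langle\psi|P_u|\psi\rangle/\langle\psi|\psi\rangle$. The state is *stabilizer-free* if $|\chi(u)|<1$ for all $u\ne0$.

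A subspace $W$ with $W\cap W^\perp=0$ is a *subsystem*. Any orthogonal decomposition of $V$ into subsystems becomes a partition of the qubits after a Clifford of $O(N^2)$ gates, which Gaussian elimination finds [2]. A subsystem is a *cut* of $\psi$ if the reduced state on it is pure. By the formula for purity,

$$\sum_{u\in W}\chi(u)^2\le 2^{\dim W/2},\quad\text{with equality exactly for cuts.}\tag{1}$$

A state on at least one qubit is *irreducible* if it is stabilizer-free and its only cuts are $0$ and $V$.

On two copies of the system, the operators $P_u\otimes P_u$ commute. Their joint eigenvectors are the Bell vectors $|\kappa\rangle$, with eigenvalues $(-1)^{\kappa(u)}$. A *label* $\kappa$ is determined by the $2N$ bits $\kappa(X_j),\kappa(Z_j)$.

The labels form an affine space over $V$, with $(\kappa+d)(u)=\kappa(u)+[d,u]$. Up to a phase, $P_d\otimes I$ maps $|\kappa\rangle$ to $|\kappa+d\rangle$. The *Bell support* $B(\psi)$ is the set of labels with $\langle\kappa|\psi\otimes\psi\rangle\neq0$. An *equation* of $\psi$ is a polynomial function of degree at most two in the label bits that vanishes on $B(\psi)$.

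Three facts will be used.

**Affine functions.** These are the functions $\kappa(u)+c$. Since $P_u\otimes P_u$ has expectation $\chi(u)^2$, the function $\kappa(u)$ is constant on $B(\psi)$ exactly when $|\chi(u)|=1$, and the constant is then $0$. In particular, for a stabilizer-free state the differences of elements of $B(\psi)$ span $V$.

**Swaps.** For a subsystem $W$ with symplectic basis $e_j,f_j$, put

$$A_W(\kappa)=\sum_j\kappa(e_j)\kappa(f_j).$$

This is the parity of the number of singlets in $W$, so $(-1)^{A_W}$ swaps the two copies of $W$. Hence $W$ is a cut exactly when $A_W$ is an equation. Choosing $e_1=d$ shows that $A_W(\kappa+d)=A_W(\kappa)+\kappa(d)$ for $d\in W$.

**Second differences.** Each $f$ of degree at most two defines a self-adjoint linear map $M_f$ on $V$ by

$$f(\kappa)+f(\kappa+d)+f(\kappa+d')+f(\kappa+d+d')=[M_fd,d'].\tag{2}$$

The map is zero exactly when $f$ is affine. For $f=A_W$ it is the projection onto $W$ along $W^\perp$.

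## 3. Tools of the simulator

### 3.1 States

The first lemma is Theorem 1 of Haug [9]; see also [10]. I include a proof along his lines.

**Lemma 1.** *Let $\psi$ be stabilizer-free. Its minimal nonzero cuts are mutually orthogonal and have sum $V$, and every cut is a sum of some of them. The equations of $\psi$ are exactly the functions $A_W$ with $W$ a cut.*

*Proof.* Let $f$ be an equation and $M=M_f$. The unitary $(-1)^f$ fixes $\psi\otimes\psi$. By (2), it conjugates $P_u\otimes I$ to a phase times $P_{u+Mu}\otimes P_{Mu}$. Therefore

$$|\chi(u)|=|\chi(Mu)|\,|\chi(u+Mu)|.\tag{3}$$

Call $u\ne0$ with $\chi(u)\ne0$ an *atom* if it cannot be written as $u'+u''$ with $u',u''\neq0$ and $|\chi(u)|=|\chi(u')\chi(u'')|$. In such a splitting, both parts have strictly larger $|\chi|$. So every $u$ with $\chi(u)\ne0$ is a sum of atoms. These $u$ span $V$, since otherwise a nonidentity Pauli would commute with $|\psi\rangle\langle\psi|$.

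By (3), $Mu\in\{0,u\}$ for each atom. Thus the maps $M_f$ are commuting self-adjoint projections. Put $W=\operatorname{im}M$. Squaring (3) and summing over $V=W\oplus W^\perp$ forces equality in (1), so $W$ is a cut. Then $f+A_W$ is an affine equation, and hence is zero.

For two cuts, applying (3) twice shows that $|\chi|$ is multiplicative over the four intersections of the cuts and their complements. The same count shows that each intersection is a cut. The cuts therefore form a Boolean algebra. ∎

In particular, a tensor product of irreducible states is stabilizer-free, and its cuts are the unions of its factors.

### 3.2 Registers

A *register form* of a state is an expression, up to a scalar,

$$C\bigl(|0\rangle^{\otimes r}\otimes a_1\otimes\cdots\otimes a_k\bigr),$$

where $C$ is Clifford and each *register* $a_i$ is irreducible. The first $r$ qubits are *idle*. Every state has such a form: move its stabilizers to $Z_1,\dots,Z_r$ and apply Lemma 1 to the rest. The next lemma is also implicit in [9].

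**Lemma 2.** *Two register forms of a state differ, on the non-idle qubits, by a permutation of the registers and a Clifford inside each. The width is the size of the largest register, or $1$ if there is none.*

*Proof.* In each form the idle $Z_i$ generate the whole stabilizer group. So the Clifford relating the two frames preserves the subspace in which the idle qubits are $|0\rangle$, and acts there as a Clifford on the other qubits. That Clifford maps minimal cuts to minimal cuts, which gives the first claim. For the second, any product of blocks can be refined to a register form by Cliffords acting inside the blocks. ∎

A Pauli operator *touches* a register if it acts on it nontrivially.

**Lemma 3.** *Let $a$ be a tensor product of irreducible states on at least two qubits in total, and let $P=\pm P_p$ touch every factor. Put $S^j=\{\kappa\in B(a):\kappa(p)=j\}$. Then:*

1. *no nonzero cut of $a$ is orthogonal to $p$;*
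2. *$S^0$ and $S^1$ are nonempty;*
3. *the differences of elements of $S^1$ span $p^\perp$.*

*Proof.* A nonzero cut contains a factor, and $p$ has a nonzero component there. This gives (1).

Write $a=a^++a^-$ with $Pa^\pm=\pm a^\pm$. Both parts are nonzero because $a$ is stabilizer-free. The components of $a\otimes a$ with $\kappa(p)=0$ and $\kappa(p)=1$ are, respectively,

$$a^+\otimes a^++a^-\otimes a^-\qquad\text{and}\qquad\Theta=a^+\otimes a^-+a^-\otimes a^+.$$

Both are nonzero, which gives (2).

If (3) fails, then $\kappa(u)$ is constant on $S^1$ for some $u\notin\{0,p\}$. With $Q=P_u$, this says that $(Q\otimes Q)\Theta=\pm\Theta$.

If $Q$ commutes with $P$, then $a^+$ and $a^-$ are eigenvectors of $Q$. So $a$ is an eigenvector of $Q$ or of $QP$, which is impossible.

If $Q$ anticommutes with $P$, then $a^-=cQa^+$ for a scalar $c$. In a frame where $P=Z_1$ and $Q=X_1$, this reads $a=(|0\rangle+c|1\rangle)\otimes a_0$. The remaining qubits form a nonzero cut orthogonal to $p$, contradicting (1). ∎

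### 3.3 Gates and measurements

In any Clifford frame, a $T$ gate or a measurement outcome acts as $K=\alpha I+\beta P$ with $P$ a Hermitian Pauli operator. If $\alpha\beta=0$ or $\alpha^2+\beta^2=0$, then $K$ is a multiple of a Clifford. The following theorem covers all other values.

**Theorem 1 (fusion).** *Let $\psi$ be a tensor product of irreducible states on $N$ qubits in total, and let $P$ touch every factor. Suppose that the list of factor sizes is not of the form $(r)$, $(r,1)$ or $(1,1,1)$. Let $\varphi=(\alpha I+\beta P)\psi$, where $\alpha\beta\neq0$ and $\alpha^2+\beta^2\ne0$.*

1. *If $\alpha^2\neq\beta^2$, then $\varphi$ is irreducible.*
2. *If $\alpha^2=\beta^2$, then $\varphi$ is Clifford-equivalent to $|0\rangle\otimes\varphi'$ with $\varphi'$ irreducible on $N-1$ qubits.*

*Proof.* The condition on the sizes lets us divide the factors into two groups, each with at least two qubits. Write accordingly

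$$\psi=a\otimes b,\qquad V=V_1\oplus V_2,\qquad P=P_1\otimes P_2,\qquad p=p_1+p_2.$$

Put $S_1=B(a)$, $S_2=B(b)$, $s_i=\kappa(p_i)$ and $E_i=V_i\cap p_i^\perp$. Let $S_i^j$ be the part of $S_i$ on which $s_i=j$. Then $B(\psi)=S_1\times S_2$ and $\kappa(p)=s_1+s_2$. By Lemma 3, the differences of $S_i^1$ span $E_i$.

Let $g$ and $G$ be the Bell amplitudes of $\psi\otimes\psi$ and $\varphi\otimes\varphi$. Expanding

$$K\otimes K=\alpha^2+\beta^2\,P\otimes P+\alpha\beta\,(P\otimes I)(1+P\otimes P)$$

gives, with phases $\zeta_\kappa$,

$$G(\kappa)=\begin{cases}(\alpha^2-\beta^2)\,g(\kappa),&\kappa(p)=1,\\[2pt](\alpha^2+\beta^2)\,g(\kappa)+2\alpha\beta\zeta_\kappa\, g(\kappa+p),&\kappa(p)=0.\end{cases}\tag{4}$$

If $\kappa\in S_1^1\times S_2^1$, then $A_{V_1}(\kappa+p)=A_{V_1}(\kappa)+s_1=1$. Since $V_1$ is a cut of $\psi$, it follows that $g(\kappa+p)=0$. So in both cases of the theorem,

$$S_1^1\times S_2^1\subseteq B(\varphi).\tag{5}$$

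*Case 1.* By (4) and (5), $B(\varphi)$ contains $S_1^1\times S_2$ and $S_1\times S_2^1$. Let $f$ be an equation of $\varphi$. I first show that it is an equation of $\psi$.

Apply (2) to rectangles in these two sets. For $d_i\in V_i$, it shows that $[M_fd_1,d_2]=0$ whenever $d_1\in E_1$ or $d_2\in E_2$. Hence, for some $\gamma\in\mathbb F_2$,

$$[M_fd_1,d_2]=\gamma\,[p_1,d_1]\,[p_2,d_2].$$

The function $h=f+\gamma(1+s_1)(1+s_2)$ thus has no terms mixing the two groups, and we may write $h=h_1(\kappa_1)+h_2(\kappa_2)$. It vanishes on $S_1^1\times S_2$ and on $S_1\times S_2^1$. So each $h_i$ is constant on $S_i$, and $h$ vanishes on all of $S_1\times S_2$. Consequently $f=\gamma$ on $S_1^0\times S_2^0$.

That set meets $B(\varphi)$. To see this, take $\kappa$ in it and suppose $G(\kappa)=0$. Then $g(\kappa+p)\ne0$ by (4). Translation by $p$ preserves $s_1$ and $s_2$, so $\kappa+p$ lies in the same set. The operator $K\otimes K$ is invertible and acts within the span of $|\kappa\rangle$ and $|\kappa+p\rangle$, so $G(\kappa+p)\neq0$.

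Hence $\gamma=0$, and $f$ is an equation of $\psi$. By Lemma 1, $f=A_W$ for a union $W$ of factors of $\psi$, and $W$ is also a cut of $\varphi$.

Suppose $W\ne0,V$. On each side of this cut, the factor of $\psi$ and its image under the corresponding part of $P$ are linearly independent. Then $\alpha\psi+\beta P\psi$ has Schmidt rank two across $W$, a contradiction. So the only equations of $\varphi$ are $0$ and $A_V$. It therefore has no stabilizer and no nontrivial cut.

*Case 2.* Changing the sign of $P$ if needed, take $\beta=\alpha$. Choose a frame within each group so that $P_i$ is $Z$ on one qubit $c_i$. Let $V_i'$ be the subsystem of the other qubits of that group. Then

$$\varphi\propto a^+\otimes b^++a^-\otimes b^-,$$

and a CNOT between $c_1$ and $c_2$ turns this into $|0\rangle\otimes\varphi'$. The subsystem carrying $\varphi'$ is

$$V'=\langle z,x\rangle\oplus V_1'\oplus V_2',$$

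where $z=p_1$ and $x$ is the index of $X_{c_1}X_{c_2}$. Put $L_i=\langle z\rangle\oplus V_i'$. Within $V'$ we have $L_1^\perp=L_2$, $L_1\cap L_2=\langle z\rangle$ and $L_1+L_2=z^\perp$. Also $L_i$ equals $E_i$ modulo $p$, and $p\perp V'$.

Suppose that $u\in V'$ indexes a stabilizer. Then $\kappa(u)=0$ on the set (5), so $u$ is orthogonal to $L_1+L_2$. Hence $u\in\{0,z\}$. Since $\kappa(z)=1$ on that set, $u=0$. Thus $\varphi'$ is stabilizer-free.

Now let $W\subseteq V'$ be a cut, with projection $M$. Applying (2) to $A_W$ on the set (5) gives $[ML_1,L_2]=0$. Therefore $ML_i\subseteq L_i$ for both $i$, and $Mz\in\{0,z\}$. Replacing $W$ by its complement in $V'$ if necessary, assume $Mz=0$. It remains to show that $W=0$.

Since $Mz=0$, we have $W\subseteq z^\perp=L_1+L_2$. So $W=W_1+W_2$, where $W_i=ML_i\subseteq L_i\cap W$. The two parts are orthogonal, so each is a subsystem.

Let $\sigma$ be the pure reduced state of $\varphi$ on $W$. Projecting onto an eigenspace of $P_1$ acts outside $W$. Hence both branches $a^\pm\otimes b^\pm$ have reduced state $\sigma$ on $W$.

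On these branches $P_1$ and $P_2$ act identically. We may therefore regard $W_i$ as lying in $E_i\subseteq V_i$. Each branch is a product across the two groups, so $\sigma=\sigma_1\otimes\sigma_2$ with both factors pure.

Thus $a^+$ and $a^-$ have the same pure reduced state $\sigma_1$ on $W_1$. The Pauli operators of $W_1$ commute with $P_1$, so they have no matrix elements between $a^+$ and $a^-$. It follows that $a$ itself has reduced state $\sigma_1$ there. So $W_1$ is a cut of $a$ orthogonal to $p_1$, and $W_1=0$ by Lemma 3. The same argument for $b$ gives $W_2=0$. ∎

Exceptions are needed. Running a fusion backwards splits a single register into many. The pattern $(r,1)$ includes gate teleportation, which can carry out that same splitting by a measurement.

### 3.4 The simulator

**Theorem 2.** *Consider a circuit on $|0\rangle^{\otimes n}$ with $m$ instructions, each of which is $H$, $S$, CNOT, $T$, $T^\dagger$ or a one-qubit $Z$ measurement. Instructions may depend on earlier outcomes. Let $w$ be the largest width of a state that occurs in the run.*

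*A zero-error randomized algorithm, given only the circuit, samples the outcomes exactly and maintains a register form. It uses an expected*

$$O(n^2)+2^w w^{O(1)}$$

*operations per instruction. At any time it returns any Pauli expectation value exactly in $O(n^2+n2^w)$ operations.*

Here an operation is a bit operation, or an arithmetic operation in $\mathbb Q(e^{i\pi/4})$ on numbers of $\mathrm{poly}(n,m)$ bits.

*Proof.* Store the amplitudes of each register and a tableau for conjugation by the frame $C$. Multiplying $C$ by a Clifford gate on either side costs $O(n)$ [2]. This handles the Clifford instructions.

Any other instruction, on qubit $j$, acts in the frame as $K=\alpha I+\beta P$ with $P=C^\dagger Z_jC$. For a measurement, $\alpha=\pm\beta=1/2$. For $T$ and $T^\dagger$, we have $\alpha,\beta=(1\pm\omega)/2$ with $\omega=e^{\pm i\pi/4}$, and these satisfy the hypotheses of Case 1 of Theorem 1. There are two situations.

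*(a) $P$ acts as $X$ or $Y$ on an idle qubit $i$.* This is the known rule of [6,7]. Write $P=P_i\otimes Q$. The gate $Q$ controlled on qubit $i$ fixes the stored product state and conjugates $P$ to $P_i$. Absorb this gate into $C$, at cost $O(n^2)$. Now $K$ acts on qubit $i$ alone, which afterwards is either idle or a new one-qubit register.

*(b) Otherwise.* Discard the $Z$ factors of $P$ on idle qubits. If no register is touched, $K$ acts as a scalar. If some are, merge them into one vector on $N$ qubits. For a measurement, draw the outcome from this vector. Apply $K$, and bring the result to register form by the algorithm of Appendix A. This costs an expected $2^NN^{O(1)}$ operations, plus $O(nN^2)\le O(n^2+N^4)$ to update the frame.

It remains to bound $N$. By Lemma 2, every register before and after the step has at most $w$ qubits. If the touched sizes form an exceptional pattern, then $N\le\max(w+1,3)$. Otherwise Theorem 1 shows that the new state has a register of size $N$ or $N-1$. In all cases,

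$$N\le\max(w+1,3).$$

A Pauli expectation value is found by conjugating through $C$ and multiplying one value from each register and idle qubit. Outcomes are drawn exactly by comparing their probabilities with lazily generated random bits.

For the sizes of the numbers, scale each register after each step so that its first nonzero amplitude is $1$. Its entries are then ratios of amplitudes of $C^\dagger\Psi$, all with one denominator, where $\Psi$ is the unnormalized state of the circuit. The amplitudes of $\Psi$ have $O(m)$ bits. Up to a scalar, a Clifford matrix has entries in $\{0,\pm1,\pm i\}$. So the stored numbers have $O(n+m)$ bits, and each step forms only numbers of polynomial length from them. ∎

By Lemma 2, any simulator that stores a Clifford frame and dense registers must at some time hold $2^w$ amplitudes, even if it is told the best frames. Theorem 2 matches this up to polynomial factors on every circuit.

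Under the randomized Strong Exponential Time Hypothesis, no method computes these expectation values in time $2^{(1-\varepsilon)w}\mathrm{poly}(n,m)$. Indeed, a $k$-CNF on $\nu$ variables can be evaluated in superposition on $\nu+O(\log\nu)$ qubits, and one expectation value then counts its solutions (compare [14]).

The theorem does not promise cheap measurement of all the qubits at the end. Those measurements are instructions and may raise the width. This is to be expected, since sampling is believed to be hard already for states of width one [15].

## 4. Modes of use

### 4.1 A circuit whose frame must be discovered

Prepare $T|+\rangle$ on each of $n$ qubits. For each edge $ij$ of a graph $\Gamma$, apply twice the sequence

$$T_i\,T_j\;\mathrm{CNOT}_{ij}\,T_j^\dagger\,\mathrm{CNOT}_{ij},$$

which is a controlled-$S$ gate. Each finished edge contributes a controlled-$Z$, and this commutes with all later edges. Every intermediate state is therefore Clifford-equivalent to a product with at most one two-qubit block. So $w\le2$, and Theorem 2 uses $O(n^2)$ operations per gate.

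The output is $T^{\otimes n}$ applied to the graph state of $\Gamma$. It is stabilizer-free, so a single active register needs all $n$ qubits, and rule (a) never applies after the preparation. For a random $\Gamma$, the output is a single block in the sense of [3]. Every ordering of the qubits also has a cut of Schmidt rank $2^{\Omega(n)}$, because the rank-width is linear [16]. The same holds in the frame formed by the circuit's own Clifford gates, since the CNOTs cancel.

A compiler that combines rotations could simplify this particular circuit. Theorem 2 does not depend on recognizing any circuit identity.

### 4.2 Random circuits

Alternate independent uniformly random Cliffords with single $T$ gates. With $t$ one-qubit registers present, rule (a) fails with probability at most $2^{t-n}$, so it works until $t\ge n-\log_2n$ with probability $1-O(1/n)$, as in [6].

At the first failure, the Pauli operator is uniform on the registers, apart from the exclusion of the identity. With high probability it touches $(3/4+o(1))n$ of them. By Theorem 1, **the width then jumps in a single gate from $1$ to $(3/4+o(1))n$**. No better choice of Clifford can keep the registers small past this gate.

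### 4.3 Arbitrary gates

For a general gate, I separate the new state without merging the registers. The tool is a version of representative families [17] that involves two different fields.

**Lemma 4.** *Let $X$ be a finite set and $\mathbb E$ a field, with maps $F:X\to\mathbb E^d$ and $H:X\to\mathbb F_2^D$. For fixed $d$, one can find in $|X|D^{O(1)}$ operations a subset $Y$ of size at most $D+\dots+D^d$ with the following property. For all linear functionals $\lambda$ and $\mu$, if $\lambda F(x)\ne0$ and $\mu H(x)\ne0$ for some $x\in X$, then the same holds for some $x\in Y$.*

*Proof.* Discard every $x$ with $F(x)=0$, which settles the case $d=0$. Choose $Y_0$ so that $H(Y_0)$ is a basis of the span of the remaining vectors $H(x)$. For each $y\in Y_0$, recurse with $F$ taken modulo $F(y)$. Output $Y_0$ together with the results of the recursive calls.

Given $\lambda$ and $\mu$ as stated, some $y\in Y_0$ has $\mu H(y)\ne0$. Either $\lambda F(y)\ne0$, or $\lambda$ is defined on the quotient by $F(y)$ and the recursive call succeeds. ∎

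**Theorem 3.** *Fix a finite set of linear operators on boundedly many qubits, with algebraic entries. Consider a circuit on $|0\rangle^{\otimes n}$ made of $m$ such operators and Clifford gates, whose states are all nonzero and of width at most $w$. Register forms of all these states can be computed deterministically in time $4^w\mathrm{poly}(n,m)$.*

*Proof.* Work in a fixed number field $\mathbb E$ that contains the entries and $e^{i\pi/4}$ and is closed under complex conjugation. The sizes of the numbers are bounded as in Theorem 2.

Let $\psi=a_1\otimes\dots\otimes a_k$ be the stored product, counting idle qubits as factors. In the current frame, a gate is a combination of $R=O(1)$ Pauli operators. So the new state $\varphi$ is a sum of $R$ products over the same factors. Its Bell amplitudes have the form

$$G(\kappa_1,\dots,\kappa_k)=\sum_{j=1}^{R^2}c_j\prod_{i=1}^k g_{ij}(\kappa_i).$$

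Each table $g_{ij}$ has at most $4^w$ entries, and Walsh–Hadamard transforms compute it.

For a prefix $y=(\kappa_1,\dots,\kappa_l)$, define two vectors:

- $F(y)=\bigl(\prod_{i\le l}g_{ij}(\kappa_i)\bigr)_j\in\mathbb E^{R^2}$;
- $H(y)$, the list of the $O(n^2)$ monomials of degree at most two in the bits of $y$.

Once the rest of the label is fixed, $G$ is a linear functional of $F(y)$. Likewise, any $f$ of degree at most two is a linear functional of $H(y)$.

Start from the empty prefix. At each stage, extend the retained prefixes by all labels of the next factor, and reduce the result by Lemma 4. By induction, if some prefix and a given suffix have $G\ne0$ and $f=1$, then so do a retained prefix and that suffix.

At the end, keep the retained labels with $G\neq0$. They form a subset of $B(\varphi)$ of polynomial size on which every non-equation is somewhere nonzero. Linear algebra therefore gives all the equations of $\varphi$.

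The affine equations give the stabilizers, up to sign. Move these to idle qubits. By Lemma 1, the equations involving only the other qubits give the new registers.

Every Pauli expectation value of $\varphi$ is, up to normalization, a sum of $R^2$ products of entries from the Pauli tables of the $a_i$. Such values fix the signs of the stabilizers. At most $4^w$ of them determine the density matrix of each new register, and any nonzero column of that matrix is its state. ∎

The degree of the polynomial grows quickly with the number of qubits per gate.

### 4.4 Noise

Decoherence was left as future work in [1]. Say that a mixed state has width at most $w$ if it equals $C(\rho_1\otimes\dots\otimes\rho_k)C^\dagger$, with $C$ Clifford and each $\rho_i$ on at most $w$ qubits.

**Theorem 4.** *Fix a finite set of channels on boundedly many qubits, with algebraic Kraus operators. Consider a circuit on $|0\rangle^{\otimes n}$ made of $m$ such channels and Clifford gates, whose states all have width at most $w$. Any Pauli expectation value of its output can be computed exactly and deterministically in time $16^w\mathrm{poly}(n,m)$.*

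*Proof.* Regard $\rho$ as a vector $\operatorname{vec}\rho$ on $2n$ qubits. Conjugation by $C$ becomes the Clifford $C\otimes\bar C$, so this vector has width at most $2w$. A channel becomes a linear operator on boundedly many qubits. Theorem 3 therefore gives, within the stated time,

$$\operatorname{vec}\rho\propto C_1\bigl(|0\rangle^{\otimes r}\otimes a_1\otimes\dots\otimes a_k\bigr).$$

We need $\operatorname{Tr}(P\rho)=\langle s_P|\operatorname{vec}\rho\rangle$, where $s_P=(P\otimes I)\operatorname{vec}I$ is a stabilizer vector. Put $t_P=(\langle0|^{\otimes r}\otimes I)\,C_1^\dagger s_P$. This is zero or a stabilizer vector, and it can be computed with its exact scalar in polynomial time [13].

I claim that $t_P$ is a product over groups of registers, with at most $2w$ qubits in each group. In the unknown frame $C\otimes\bar C$, both $\operatorname{vec}\rho$ and $s_P$ are products over the same blocks of at most $2w$ qubits. Refining inside these blocks gives a register form for which the claim holds. By Lemma 2, it holds for ours too.

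The finest such grouping can be found in polynomial time. Take the connected components of a graph-state form of $t_P$, and join those that share a register. Now evaluate $\langle t_P|a_1\otimes\dots\otimes a_k\rangle$ one group at a time. Dividing by the same quantity for $P=I$ removes the unknown scalar, since $\operatorname{Tr}\rho=1$. ∎

## 5. Summary and Outlook

Register simulation can be made optimal over all Clifford frames without knowing any of them. For Clifford+T circuits, merging every touched register costs at most two qubits beyond the best possible register size. For general gates and noise, logarithmic width still gives polynomial time.

Two questions remain. The first is whether a similar theorem holds when the states are only close to having small width. The second is whether small registers can be replaced by small bond dimension in an unknown frame. The proofs here use exact product cuts and settle neither.

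## Appendix A. Separation Algorithm

Listing all Bell amplitudes of an $N$-qubit vector takes about $4^N$ operations. This appendix avoids that list.

**Proposition.** *A register form of a given vector $\psi$ on $N$ qubits can be computed with zero error in an expected $2^NN^{O(1)}$ operations.*

Write a label as $v=(x,z)$, with $x_j=\kappa(Z_j)$ and $z_j=\kappa(X_j)$. Up to normalization, its amplitude is

$$g(x,z)=\sum_y(-1)^{z\cdot y}\,\psi(y)\,\psi(y+x).$$

A *subcube* is a set of labels obtained by fixing some of the bits.

**Step 1: quadratic sums.** For a subcube $L$ and a polynomial $h$ of degree at most two, the sum

$$\Sigma_L(h)=\sum_{v\in L}(-1)^{h(v)}g(v)$$

can be computed in $2^NN^{O(1)}$ operations.

Put $y'=y+x$ and sum out the free bits of $z$ one at a time. If a bit occurs in an affine constraint, eliminate it by substitution. If not, it enters the exponent as $z_j\ell$ with $\ell$ affine in the other variables. Summing it then gives a factor $2$ and the new constraint $\ell=0$. In polynomial time we reach either zero or an expression

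$$\Sigma_L(h)=c\sum_{Uy+U'y'=e}(-1)^{q(y)+q'(y')+y\cdot Jy'}\,\psi(y)\,\psi(y'),$$

with binary matrices $U,U',J$ and quadratic polynomials $q,q'$.

Group the terms by the value of $Uy$. In each group, $y$ and $y'$ range independently over two affine subspaces. Different groups use disjoint subspaces on both sides. One Walsh–Hadamard transform of $(-1)^{q(y)}\psi(y)$ on the first subspace gives the inner sum for every $y'$ by lookup. The subspaces have total size at most $2^N$ on each side, which proves the bound.

**Step 2: finding a witness.** Suppose that $f$ has degree at most two and is not an equation. We want a *witness*, meaning a label $v$ with $g(v)\ne0$ and $f(v)=1$.

For a uniformly random $h$ of degree at most two, use Step 1 to compute

$$\xi=\tfrac12\bigl(\Sigma_L(h)-\Sigma_L(h+f)\bigr)=\sum_{v\in L,\ f(v)=1}(-1)^{h(v)}g(v).$$

If $L$ contains no witness, then $\xi=0$.

Suppose that it contains one. The signs $(-1)^{h(v)}$ are four-wise independent, because a product of two affine functions can equal $1$ at any chosen point and $0$ at three others. Hence $\mathbb E|\xi|^4\le3(\mathbb E|\xi|^2)^2$, and $\mathbb E|\xi|^2>0$. Cauchy–Schwarz gives $\Pr[\xi\ne0]\ge1/3$.

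Begin with the cube of all labels and halve it by fixing a bit. Test the two halves in turn, with fresh $h$, until one gives $\xi\neq0$. That half certainly contains a witness, and the expected number of tests is constant. After $2N$ halvings a single witness remains.

**Step 3: the algorithm.**

*Phase 1 – Remove stabilizers.*

1. Set $Y=\emptyset$.
2. Compute a basis of the affine functions that vanish on $Y$.
3. Test each basis element $\kappa(u)+c$ by checking that $c=0$ and $|\chi(u)|=1$. If one fails, add a witness for it to $Y$ and return to line 2.
4. Apply a Clifford that moves the stabilizers found to idle qubits, and remove those qubits. Stop if no qubits remain.

*Phase 2 – Find the cuts.*

5. Reset $Y=\emptyset$.
6. Compute a basis of the functions of degree at most two that vanish on $Y$.
7. Test each basis element $f$. Check that $M_f$ is a projection, that $f=A_W$ for $W=\operatorname{im}M_f$, and that the vector is a product across $W$. If one fails, add a witness for it to $Y$ and return to line 6.

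*Phase 3 – Split the vector.*

8. Compute the joint eigenspaces of the projections $M_f$.
9. Apply a Clifford that maps them to blocks of qubits, and read off the factors.

*Correctness and cost.* Line 3 decides whether an affine function is an equation. By Lemma 1, line 7 does the same for the stabilizer-free remainder. So the witness search is called only when a witness exists.

The set $Y$ always lies in the Bell support, so the space under test always contains every equation of the relevant degree. When all its basis elements pass, it equals the space of those equations. The joint eigenspaces in line 8 are then the minimal cuts.

Each witness lowers the dimension of the space under test, so there are $O(N^2)$ searches. Applying a Clifford and checking that a reshaped vector has rank one both take $2^NN^{O(1)}$ operations. This proves the proposition. ∎
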